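\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Singular equations with measurable coefficients]{The Dirichlet problem for singular non-divergence form equations with coefficients measurable in time and in the normal variable}
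\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider elliptic and parabolic equations in non-divergence form on a half space, with a singular drift $x_d^{-1}b\cdot Du$ and zero boundary data. We prove unique solvability in weighted mixed-norm Sobolev spaces for coefficients that are only measurable in $(t,x_d)$ and have small mean oscillations in the tangential variables. Two structural conditions are placed on the normal part of the operator, and neither can be dropped. The tangential drift need not be small, the zeroth-order coefficient is only measurable, and every positive value of the parameter $\lambda$ is allowed. Each of our two classes of weights, in space and in time, is the largest possible. The results extend a theorem of Dong and Phan.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bR^d_+=\{x=(x',x_d)\in\bR^{d-1}\times\bR: x_d>0\}$ and $\Omega_T=(-\infty,T)\times\bR^d_+$, where $T\in(-\infty,\infty]$. This paper concerns the problem
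\begin{equation}\label{main}
\cL u:=a_0u_t-a_{ij}D_{ij}u-\frac{b_j}{x_d}D_ju+\lambda cu=f\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\{x_d=0\},
\end{equation}
and its elliptic counterpart. The coefficients are real and measurable, and for some $\nu\in(0,1)$ they satisfy
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\quad(\xi\in\bR^d),\qquad |a_{ij}|,\,|b_j|\le\nu^{-1},\qquad \nu\le a_0,\,c\le\nu^{-1}.
\end{equation}
For power weights, and coefficients $a_0,a_{ij},b_j$ independent of $x'$, our result reads as follows.

\begin{theorem}\label{thm0}
Let $\alpha<1$, $p\in(1,\infty)$, $\gamma\in(\alpha p-1,2p-1)$, and $\lambda>0$. In addition to \eqref{ell}, suppose that $a_{ij}$ and $b_j$ depend only on $(t,x_d)$, that $b_d=\alpha a_{dd}$, and that $a_0/a_{dd}$ depends only on $t$ or only on $x_d$. Then for each $f\in L_p(\Omega_T,x_d^\gamma\,dxdt)$, the problem \eqref{main} has a unique strong solution, and
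\begin{align*}
\int_{\Omega_T}\Big(&|u_t|+|DD_{x'}u|+\Big|D_d^2u+\frac{\alpha}{x_d}D_du\Big|+\frac{|D_{x'}u|}{x_d}\\
&+\sqrt\lambda\,|Du|+\lambda|u|+\sqrt\lambda\,\frac{|u|}{x_d}\Big)^px_d^\gamma\,dxdt\le N\int_{\Omega_T}|f|^px_d^\gamma\,dxdt,
\end{align*}
where $N=N(d,\nu,\alpha,p,\gamma)$.
\end{theorem}

This is a particular case of Theorem \ref{thm-par}, which allows $x'$-dependent coefficients, mixed norms, and general weights. Strong solutions are defined in Section \ref{sec2}.

The model for \eqref{main} is the extension operator $\Delta+\alpha x_d^{-1}D_d$ of \cite{CS}. When $\alpha=0$, weighted estimates go back to Krylov \cite{K99}, and coefficients measurable in $(t,x_d)$ were treated by Dong and Kim \cite{DK15} for $p-1<\gamma<2p-1$. The work closest to ours is that of Dong and Phan \cite{DP}, which builds on \cite{DPrmi,DPcon,DPdiv}. They proved the estimate above, with mixed norms and Muckenhoupt weights, when $b_j=\alpha a_{dj}$ for all $j$ and $\alpha$ is constant. In \cite[Theorem 2.3]{DP}, the ratios of the coefficients to $a_{dd}$ have small mean oscillations in $(t,x')$, the ratios $a_{dj}/a_{dd}$ have small mean oscillations in all variables, and $\lambda$ is large.

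For constant coefficients, maximal regularity was obtained by Metafune, Negro, and Spina \cite{MNS}, and by Negro \cite{Negro}, who included mixed derivatives, a tangential drift, and a Hardy potential. These results do not control $x_d^{-1}D_{x'}u$ for all $\gamma$, and they hold in the longer range $(\alpha-1)p-1<\gamma<2p-1$. Coefficients measurable in $(t,x_d)$ appear in the work of Dong and Ryu \cite{DR} on $a_0u_t-x_d^2a_{ij}D_{ij}u+x_db_iD_iu+cu$. That operator has a different scaling and takes no boundary condition. See \cite{DPT,KR} for other types of degeneracy.

Our main theorem improves \cite[Theorem 2.3]{DP} in four respects.
\begin{enumerate}
\item The ratios $a_{ij}/a_{dd}$, including $a_{dj}/a_{dd}$, need no regularity in $(t,x_d)$.
\item The tangential drift $(b_1,\dots,b_{d-1})$ is independent of the matrix $(a_{ij})$ and needs no regularity in $(t,x_d)$. The exponent $\alpha=b_d/a_{dd}$ may be a measurable function of $x_d$.
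\item The coefficient $c$ is only measurable, and $\lambda>0$ is arbitrary.
\item The weight in time may belong to Sawyer's one-sided class $A_q^-$. We prove that neither this class nor the class of spatial weights can be enlarged.
\end{enumerate}
None of the remaining hypotheses can be dropped. We show by examples that $\alpha$ cannot depend on $(t,x')$, even continuously, and that the tangential drift cannot be merely measurable in $x'$. We also show that the longer range of $\gamma$ in \cite{MNS,Negro} is lost for uniformly continuous coefficients, even if one only asks for a bound on $u_t$. A condition on $a_0/a_{dd}$ is already needed for interior estimates \cite{K16,DL}.

The method of \cite{DP} differentiates the frozen equation in $t$ and removes $a_{dj}$ by a linear change of variables. Neither step is available here. Instead, we divide $u$ by the positive stationary solution that vanishes on the boundary, as in \cite{MNS,Negro}. This leads to an operator modeled on $x_d\Delta+\beta D_d$, $\beta>0$, whose weighted theory for constant coefficients was developed by Koch \cite{Koch}. The main observation is that, for coefficients depending on $(t,x_d)$, the singular tangential drift is the weighted divergence of a \emph{bounded} skew-symmetric matrix. Writing a drift in this way is a classical device; see \cite{Osada}. Moser's iteration then leads to $L_p$ bounds for $D_{x'}^2$, and an anisotropic interpolation inequality gives the other derivatives. The use of divergence form and of a tangential dilation follows ideas from the non-singular theory \cite{D12}.

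The passage to variable coefficients uses the level set method of Caffarelli and Peral \cite{CP}, in the form given by Shen \cite{Shen} and by Auscher and Martell \cite{AM}. For the weights in time we adapt the one-sided argument of \cite{AFM}. One-sided weights were used for autonomous evolution equations in \cite{CK}. As in \cite[Chapter 11]{Kbook}, small values of $\lambda$ are reached through the maximum principle, for which we construct a barrier adapted to the singular drift.

Section \ref{sec2} contains the statements, and Section \ref{sec3} the real-variable tools. Coefficients independent of $x'$ are treated in Section \ref{sec4}, and general ones in Section \ref{sec5}. Section \ref{sec6} is about sharpness.

\section{Function spaces, notation, and main results}\label{sec2}

\subsection{Function spaces}
We assume that
\begin{equation}\label{alpha}
b_d=\alpha(x_d)\,a_{dd},\qquad -\nu^{-1}\le\alpha\le1-\nu,
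\end{equation}
with a measurable function $\alpha$ on $\bR_+=(0,\infty)$. Put
\begin{equation}\label{hm}
\varrho(s)=\exp\int_1^s\frac{\alpha(\tau)}{\tau}\,d\tau,\quad h(s)=\int_0^s\frac{d\tau}{\varrho(\tau)},\quad m=\varrho h^2,\quad d\mu=\frac{m(x_d)}{x_d}\,dx .
\end{equation}
Functions of one variable are evaluated at $x_d$ unless otherwise indicated. For constant $\alpha$ we have $\varrho=x_d^\alpha$ and, up to constant factors, $h=x_d^{1-\alpha}$ and $d\mu=x_d^{1-\alpha}dx$.

A weight is an a.e.\ positive, locally integrable function. In space, local integrability refers to $\mu$ and holds up to the boundary. For $p,q\in(1,\infty)$, the classes $A_p(\mu)$ and $A_q^-$ consist of the weights on $\bR^d_+$ and on $\bR$ for which, respectively,
\begin{align*}
[\omega_1]_{A_p(\mu)}&=\sup_B\Big(\fint_B\omega_1\,d\mu\Big)\Big(\fint_B\omega_1^{-1/(p-1)}d\mu\Big)^{p-1},\\
[\omega_0]_{A_q^-}&=\sup_{t_1<t_2<t_3}\frac1{(t_3-t_1)^q}\int_{t_2}^{t_3}\omega_0\,dt\,\Big(\int_{t_1}^{t_2}\omega_0^{-1/(q-1)}dt\Big)^{q-1}
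\end{align*}
are finite. Here $B$ runs over the sets $B_r(x_0)\cap\bR^d_+$ with $x_{0d}\ge0$. The class $A_q^-$ contains the product of any $A_q(\bR)$ weight and any positive nonincreasing function. The space $L_{q,p}$ has the norm
\[
\|g\|_{q,p}=\Big(\int_{-\infty}^T\Big(\int_{\bR^d_+}|g|^p\omega_1\,d\mu\Big)^{q/p}\omega_0\,dt\Big)^{1/q}.
\]

Let
\begin{align*}
S_\lambda[u]={}&|u_t|+|DD_{x'}u|+|D_d^2u+\alpha x_d^{-1}D_du|+x_d^{-1}|D_{x'}u|\\
&+\sqrt\lambda\,|Du|+\lambda|u|+\sqrt\lambda\,x_d^{-1}|u|.
\end{align*}
We write $u\in\sW^{1,2}_{q,p}$ if $u\in W^{1,2}_{1,\rm loc}(\Omega_T)$, $\varrho S_1[u]\in L_{q,p}$, and
\begin{equation}\label{bc}
\lim_{x_d\to0}u(t,x',x_d)=0\quad\text{for a.e. }(t,x').
\end{equation}
A strong solution of \eqref{main} is a function in $\sW^{1,2}_{q,p}$ that satisfies the equation a.e. For functions of $x$ alone, $\sW^2_p$ is defined in the same way with $L_p(\omega_1d\mu)$ in place of $L_{q,p}$. The norms are those of \cite{DP}. We impose \eqref{bc} separately because it does not follow from their finiteness: consider $u=e^{-x_d}$ with $d=1$, $\alpha=0$, and the weight $x_d^\gamma$, $\gamma>p-1$.

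\subsection{Notation and main results}
We write $z=(t,x)$. For $z_0\in\overline{\Omega_T}$ and $\rho>0$, let
\[
Q_\rho^+(z_0)=(t_0-\rho^2,t_0)\times B'_\rho(x_0')\times\big((x_{0d}-\rho)^+,x_{0d}+\rho\big).
\]
Let $[g](t,x_d)$ denote the average of $g(t,\cdot,x_d)$ over the ball $B'_\rho(x_0')\subset\bR^{d-1}$, and let a tilde denote division by $a_{dd}$. Set
\begin{align*}
a^\#_\rho(z_0)={}&\fint_{Q_\rho^+(z_0)}\Big(\sum_{i,j}\big|\tilde a_{ij}-[\tilde a_{ij}]\big|+\sum_j\big|\tilde b_j-[\tilde b_j]\big|\Big)dz\\
&+\inf_{k_1,k_2}\fint_{Q_\rho^+(z_0)}|\tilde a_0-k_1(t)k_2(x_d)|\,dz,
\end{align*}
where $k_1$ and $k_2$ range over measurable functions with values in $[\nu^2,\nu^{-2}]$. Our regularity assumption is that, for some $\rho_0\in(0,\infty]$,
\begin{equation}\label{osc}
a_\rho^\#(z_0)\le\delta\quad\text{for all }\rho\in(0,\rho_0)\text{ and }z_0\in\overline{\Omega_T}.
\end{equation}
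It does not involve $c$.

\begin{theorem}\label{thm-par}
Let $\nu\in(0,1)$ and $p,q,K\in(1,\infty)$. There is $\delta=\delta(d,\nu,p,q,K)>0$ with the following property. Assume \eqref{ell}, \eqref{alpha}, \eqref{osc}, and
\begin{equation}\label{wts}
[\omega_0]_{A_q^-}\le K,\qquad[\omega_1]_{A_p(\mu)}\le K.
\end{equation}
Then for every $\lambda>0$ and every $f$ with $\varrho f\in L_{q,p}$, the problem \eqref{main} has a unique strong solution $u\in\sW^{1,2}_{q,p}$. Moreover,
\[
\|\varrho S_\lambda[u]\|_{q,p}\le N\|\varrho f\|_{q,p},
\]
where $N$ depends only on $d,\nu,p,q,K$, and $\min\{1,\lambda\rho_0^2\}$.
\end{theorem}

For time-independent coefficients we define $a_\rho^\#$ by taking $a_0=a_{dd}$.

\begin{theorem}\label{thm-ell}
Let $\nu\in(0,1)$ and $p,K\in(1,\infty)$. There is $\delta=\delta(d,\nu,p,K)>0$ with the following property. Let $a_{ij},b_j,c$ be independent of $t$ and satisfy \eqref{ell}, \eqref{alpha}, and \eqref{osc}, and let $[\omega_1]_{A_p(\mu)}\le K$. Then for every $\lambda>0$ and every $f$ with $\varrho f\in L_p(\omega_1d\mu)$, there is a unique $u\in\sW^2_p$ such that
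\[
-a_{ij}D_{ij}u-x_d^{-1}b_jD_ju+\lambda cu=f\quad\text{in }\bR^d_+.
\]
It satisfies $\|\varrho S_\lambda[u]\|_{L_p(\omega_1d\mu)}\le N\|\varrho f\|_{L_p(\omega_1d\mu)}$, where $N$ depends only on $d,\nu,p,K$, and $\min\{1,\lambda\rho_0^2\}$.
\end{theorem}

Each of the two classes of weights is optimal, already for the model operator.

\begin{theorem}\label{thm-sharp}
Let $\alpha<1$ be constant, $a_{ij}=\delta_{ij}$, $b=\alpha e_d$, $a_0=c=1$, $T=\infty$, and $p,q\in(1,\infty)$. Consider data $f$ such that $\varrho f$ is bounded and has bounded support. Let $u$ be the solution given by the theorems above with exponents $2$ and weights $1$. In the following assertions, $N$ is independent of $f$ and of $\lambda>0$.

\textup{(i)} If $\omega_1$ is a weight and the elliptic solutions satisfy
\[
\|\varrho(\lambda+\sqrt\lambda\,x_d^{-1})u\|_{L_p(\omega_1d\mu)}\le N\|\varrho f\|_{L_p(\omega_1d\mu)},
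\]
then $\omega_1\in A_p(\mu)$.

\textup{(ii)} If $\omega_0$ is a weight, $\omega_1=1$, and the parabolic solutions satisfy $\lambda\|\varrho u\|_{q,p}\le N\|\varrho f\|_{q,p}$, then $\omega_0\in A_q^-$.
\end{theorem}

Theorems \ref{thm-par} and \ref{thm-ell} come from a more general result for $v=u/h$. Forget \eqref{hm}, and let $m$ be any positive, locally Lipschitz function on $\bR_+$ such that
\begin{equation}\label{m}
\beta(s):=\frac{sm'(s)}{m(s)}\in[-\nu^{-1},\nu^{-1}],\qquad m(s)\le\nu^{-1}\Big(\frac sS\Big)^\nu m(S)\quad(0<s<S).
\end{equation}
An example is $m(s)=s^\beta$ with any constant $\beta>0$, for small enough $\nu$. Define $d\mu=x_d^{-1}m\,dx$ and $L_{q,p}$ as before, and put
\begin{gather}
Lv=a_0v_t-a_{ij}D_{ij}v-x_d^{-1}b_jD_jv,\qquad a_{dd}=1,\quad b_d=\beta(x_d),\label{L}\\
U_\lambda[v]=x_d|v_t|+x_d|D^2v|+(1+\sqrt\lambda\,x_d)\big(|Dv|+\sqrt\lambda\,|v|\big).\notag
\end{gather}

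\begin{theorem}\label{thm-v}
Let $\nu\in(0,1)$ and $p,q,K\in(1,\infty)$. There is $\delta=\delta(d,\nu,p,q,K)>0$ such that the following holds under \eqref{ell} and \eqref{osc}--\eqref{L}. For every $\lambda>0$ and $g\in L_{q,p}$, there is a unique $v\in W^{1,2}_{1,\rm loc}(\Omega_T)$ with $U_\lambda[v]\in L_{q,p}$ and
\[
x_d(L+\lambda c)v=g\quad\text{in }\Omega_T.
\]
It satisfies $\|U_\lambda[v]\|_{q,p}\le N\|g\|_{q,p}$, with $N$ as in Theorem \ref{thm-par}.
\end{theorem}

\begin{remark}
For constant $\alpha$, we have $x_d^k\in A_p(\mu)$ when $\alpha-2<k<(2-\alpha)(p-1)$. Taking $\gamma=\alpha p+1-\alpha+k$, $q=p$, $\omega_0=1$, and $\rho_0=\infty$ gives Theorem \ref{thm0}.
\end{remark}

\begin{remark}
Theorems \ref{thm-par} and \ref{thm-ell} contain \cite[Theorems 2.3 and 2.4]{DP}. The spatial weight there is $x_d^{\alpha p+\gamma_0}\omega$, with $-1<\gamma_0\le1-\alpha$ and $\omega\in A_p(x_d^{\gamma_0}dx)$. Put $k=1-\alpha-\gamma_0$, $\omega_1=x_d^{-k}\omega$, and $Y=\sup_Bx_d$. Then $\omega_1\in A_p(\mu)$, because $\mu(B)\approx Y^k\int_Bx_d^{\gamma_0}dx$ and
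\[
\int_B\omega_1^{-1/(p-1)}d\mu\le NY^{kp/(p-1)}\int_B\omega^{-1/(p-1)}x_d^{\gamma_0}dx .
\]
Also, $x_d^{\gamma_0}$ is an $A_\infty$ weight and the coefficients are bounded. Hence sufficiently small weighted oscillations in the sense of \cite{DP} imply \eqref{osc}, with $\rho_0/2$ in place of $\rho_0$.
\end{remark}

\begin{remark}
Theorem \ref{thm-v} also covers the operator $\cL+e\,a_{dd}x_d^{-2}$, where $\alpha$ and $e$ are real constants with $D:=(1-\alpha)^2+4e\ge0$. Indeed, the substitution $u=x_d^{(1-\alpha+\sqrt D)/2}v$ leads to \eqref{L} with $\beta=1+\sqrt D$. In contrast with \cite[Remark 5.3]{DP}, the critical case $D=0$ is included.
\end{remark}

\section{Preliminaries on weights and weighted inequalities}\label{sec3}

Until the end of the proof of Theorem \ref{thm-v}, $m$ is any function satisfying \eqref{m}, normalized by $m(1)=1$. Let $\Omega=\Omega_\infty$, $d\sigma=m\,dz$, and $d\mu=x_d^{-1}d\sigma$. The same letters denote the corresponding measures on $\bR^d_+$ and $\bR_+$, and $\|\cdot\|_p$ is the norm of $L_p(\mu)$. By \eqref{m},
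\begin{equation}\label{m2}
(s/S)^{1/\nu}\le m(s)/m(S)\le\nu^{-1}(s/S)^\nu\quad(s<S),\qquad\mu((0,s))\approx m(s).
\end{equation}
Thus both measures are doubling. The class of admissible $m$ is invariant under dilations. Constants that depend on Lebesgue exponents are uniform when the exponents vary in a compact subset of $(1,\infty)$.

\subsection{Hardy, interpolation, and Sobolev inequalities}
For a function $G$ on $\bR_+$, let
\[
\cH G(s)=\frac1{m(s)}\int_0^sG\,d\mu .
\]

\begin{lemma}\label{hardy}
If $1<p\le\infty$, then $\|\cH G\|_p\le N\|G\|_p$. If $1\le p<\infty$ and $\phi$ is locally absolutely continuous on $\bR_+$ with $s\phi\in L_p(\mu)$, then
\begin{equation}\label{H1}
\|\phi\|_p\le N\|s\phi'\|_p .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{m2}, the first assertion is the classical Hardy inequality in the variable $\mu((0,s))$. For the second, $\liminf_{s\to\infty}|\phi|=0$. Hence $|\phi(s)|\le\int_1^\infty|F(\tau s)|\,d\tau/\tau$ with $F=s\phi'$. Since $\|F(\tau\,\cdot)\|_p^p\le\nu^{-1}\tau^{-\nu}\|F\|_p^p$, Minkowski's inequality applies.
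\end{proof}

Applying \eqref{H1} with $p=1$ to $\phi^2$, we get, for $\phi$ with bounded support,
\begin{equation}\label{H3}
\int\phi^2\,d\mu\le N\int|\phi|\,|D_d\phi|\,d\sigma .
\end{equation}
Let $\cW_p$ be the space of functions on $\Omega$ with $U_1[v]\in L_p(\mu)$.

\begin{lemma}\label{interp}
Let $1<p<\infty$, and suppose that $x_dv$, $x_dD_{x'}^2v$, $x_dD_d^2v$, and $D_dv$ belong to $L_p(\mu)$. Then for all $\ep,\lambda>0$,
\begin{align}
\|x_dD_dD_{x'}v\|_p+\|D_{x'}v\|_p&\le N\ep\big(\|x_dD_d^2v\|_p+\|D_dv\|_p\big)+N\ep^{-1}\|x_dD_{x'}^2v\|_p,\label{I1}\\
\sqrt\lambda\,\big(\|x_dDv\|_p+\|v\|_p\big)&\le N\big(\|x_dD^2v\|_p+\lambda\|x_dv\|_p\big).\label{I2}
\end{align}
Moreover, $C_0^\infty(\overline\Omega)$ is dense in $\cW_p$.
\end{lemma}
\begin{proof}
By \eqref{m2}, the translations by $se_j$, $s>0$, are uniformly bounded on $L_p(x_d^pd\mu)$. With $r=\lambda^{-1/2}$, Taylor's formula gives
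\[
r|D_jv(x)|\le|v(x+re_j)|+|v(x)|+r\int_0^r|D_j^2v(x+se_j)|\,ds .
\]
So $x_dDv\in L_p(\mu)$, and \eqref{I2} follows from this bound and \eqref{H1}.

By a dilation in $x'$, it suffices to prove \eqref{I1} for $\ep=1$. Fix $t$ and $\ell>0$. Let $S=\{\ell<x_d<2\ell\}$ and $S'=\{\ell/2<x_d<4\ell\}$, and let $\bar v(x')$ be the average of $v$ over $x_d\in(\ell/2,4\ell)$. The interior $W^2_p$ estimate for the Laplacian, applied to $v-\bar v$, gives the unweighted bound
\begin{align*}
\|D_dD_{x'}v\|_{L_p(S)}&\le N\|\Delta(v-\bar v)\|_{L_p(S')}+N\ell^{-2}\|v-\bar v\|_{L_p(S')}\\
&\le N\big\||D_d^2v|+|D_{x'}^2v|+\ell^{-1}|D_dv|\big\|_{L_p(S')}.
\end{align*}
Take $p$-th powers, multiply by $\ell^{p-1}m(\ell)$, and sum over dyadic $\ell$. This bounds the first term in \eqref{I1}. The second is bounded by the first, by \eqref{H1}.

Finally, by \eqref{H1}, $\cW_p$ is the usual space $W^{1,2}_p$ for the measure $x_d^pd\mu$. Density follows by translating in the direction $e_d$, mollifying, and cutting off at infinity.
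\end{proof}

A \emph{cube} of side $\ell=2^k$ is the product of a dyadic time interval of length $\ell^2$ and a dyadic cube of side $\ell$ in $\overline{\bR^d_+}$. We denote by $jQ$ the intersection with $\Omega$ of the concentric box whose edges are $j$ times longer. If $\hat Q$ is the parent of $Q$, then $5Q\subset3\hat Q$. Unless stated otherwise, $(F)_Q$ is the average with respect to $\mu$, and $(F^s)_Q^{1/s}$ means the essential supremum when $s=\infty$. Put
\[
n=d+2+\nu^{-1},\qquad E[v]=(1+x_d)|v|+x_d|Dv| .
\]

\begin{lemma}\label{sob}
Let $Q$ be a unit cube, $1<s\le s'\le\infty$, $s<\infty$, and $1/s-1/s'\le1/(2n)$. If $\phi\in\cW_s$ vanishes outside $5Q$, then
\begin{equation}\label{sob1}
(E[\phi]^{s'})_{5Q}^{1/s'}\le N(U_0[\phi]^s)_{5Q}^{1/s}.
\end{equation}
If $s\ge2n$, then also $|D\phi|\le N(1+x_d^{-n/s})(U_0[\phi]^s)^{1/s}_{5Q}$. Moreover, if $\psi(x)$ vanishes outside the spatial projection $C$ of $5Q$, and $\chi=n/(n-1)$, then
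\begin{equation}\label{sob2}
\Big(\fint_C|\psi|^{2\chi}d\sigma\Big)^{1/\chi}\le N\fint_C\big(|D\psi|^2+|\psi|^2\big)\,d\sigma .
\end{equation}
The constants are independent of $Q$.
\end{lemma}
\begin{proof}
If $\sup_Qx_d\ge4$, then $x_d$ and $m$ are comparable to constants on $5Q$, and these are the classical embeddings. Otherwise, cover $5Q$ by the disjoint cubes $W$ of side $\ell\le4$ on which $\ell\le x_d<2\ell$. By \eqref{m2}, $\mu(W)\ge\ell^n/N$. The parabolic Sobolev and Poincar\'e inequalities on $W$ give
\[
(|D\phi|^{s'})_W^{1/s'}\le N\big((\ell|\phi_t|+\ell|D^2\phi|+|D\phi|)^s\big)_W^{1/s}\le N(U_0[\phi]^s)_W^{1/s}.
\]
Hence $\|x_dD\phi\|_{L_{s'}(W,\mu)}\le N\|U_0[\phi]\|_{L_s(W,\mu)}$. For $s'<\infty$, we sum over $W$ and use \eqref{H1}. For $s'=\infty$, we obtain the pointwise bound on $D\phi$, and integrating it in $x_d$ bounds $\phi$.

In the same way, on the spatial projection of $W$,
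\[
\|\psi\|_{L_{2\chi}(\sigma)}\le N\ell^{-1/2}\big\|\ell|D\psi|+|\psi|\big\|_{L_2(\sigma)}\le N\big\||D\psi|+x_d^{-1/2}|\psi|\big\|_{L_2(\sigma)}.
\]
Summing and using \eqref{H3}, we obtain \eqref{sob2}.
\end{proof}

\subsection{Level set estimates}
In this subsection, averages refer to a measure $\pi\in\{\mu,\sigma\}$. The class $A_p(\Omega,\pi)$ is defined using the sets $Q_\rho^+(z_0)$, and $\cM F(z)=\sup_{Q\ni z}(|F|)_{3Q}$, the supremum being over cubes. We write $w(E)=\int_Ew\,d\pi$.

We use the following standard facts about doubling measures; see \cite[Chapter I]{ST}. The operator $\cM$ is of weak type $(1,1)$. If $[w]_{A_p}\le K$, then $w\,d\pi$ is doubling, $\cM$ is bounded on $L_p(w\,d\pi)$, $w\in A_{p/s}$ for some $s>1$, and
\[
w(E)\le N\big(\pi(E)/\pi(Q)\big)^\theta w(Q)\quad\text{for }E\subset Q,
\]
with some $\theta\in(0,1]$. All constants depend only on $d,\nu,p,K$. Also, $[\min\{w,k\}]_{A_p}\le N(p)K$ for all $k>0$.

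The next two statements are variants of results in \cite{Shen,AM}.

\begin{lemma}\label{level}
Let $p,K\in(1,\infty)$. There is $r=r(d,\nu,p,K)>1$ with the following property. Let $[w]_{A_p(\Omega,\pi)}\le K$ and $F,G\ge0$. Suppose that for each cube $Q$ there are $F_1,F_2\ge0$ with $F\le F_1+F_2$ on $3Q$ and
\[
(F_1)_{3Q}\le\inf_QG,\qquad(F_2^r)_{3Q}^{1/r}\le N_0(F)_{5Q}+\inf_QG .
\]
If $F\in L_p(w\,d\pi)$, or if $w=1$ and $F\in L_1(\pi)$, then
\[
\|F\|_{L_p(w\,d\pi)}\le N(d,\nu,p,K,N_0)\|G\|_{L_p(w\,d\pi)}.
\]
\end{lemma}
\begin{proof}
Take $r=2p/\theta$. The averages $(F)_{3Q}$ tend to zero along any increasing chain of cubes. So $O_s=\{\cM F>s\}$ is the disjoint union of the maximal cubes $Q$ with $(F)_{3Q}>s$. For such a cube, $(F)_{5Q}\le N(F)_{3\hat Q}\le Ns$. Also, for $B>1$, we have $\cM(F1_{3Q})>Bs$ on $Q\cap O_{Bs}$.

Let $\ep\in(0,1)$. If $G\le\ep s$ somewhere in $Q$, the weak type inequality applied to $F_1$ and $F_2^r$ gives $\pi(Q\cap O_{Bs})\le N(\ep+B^{-r})\pi(Q)$. Therefore,
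\begin{equation}\label{good}
w(O_{Bs})\le N(\ep+B^{-r})^\theta w(O_s)+w(\{G>\ep s\}).
\end{equation}
Choose $B$ and then $\ep$ so that $N(\ep+B^{-r})^\theta\le B^{-p}/2$. Under either hypothesis on $F$, the integral $J(R)=\int_0^Rs^{p-1}w(O_s)\,ds$ is finite. By \eqref{good}, $J(R)\le J(BR)\le J(R)/2+N\|G\|^p_{L_p(w\,d\pi)}$. It remains to let $R\to\infty$.
\end{proof}

\begin{corollary}\label{cz}
Let $\cT$ be a linear operator on $L_2(\pi)$ of norm at most $N_0$. Suppose that $\sup_{3Q}|\cT f|\le N_0(|\cT f|)_{5Q}$ whenever $Q$ is a cube and $f=0$ on $5Q$, and that the same holds for $\cT^*$. If $1<p<\infty$ and $[w]_{A_p(\Omega,\pi)}\le K$, then
\[
\|\cT f\|_{L_p(w\,d\pi)}\le N(d,\nu,p,K,N_0)\|f\|_{L_p(w\,d\pi)}
\]
for all bounded $f$ with bounded support.
\end{corollary}
\begin{proof}
Suppose that $\cT$ is bounded on $L_s(\pi)$. Splitting $f=f1_{5Q}+f1_{\Omega\setminus5Q}$, we obtain the decomposition required in Lemma \ref{level} with $F=|\cT f|^s$ and $G=N\cM(|f|^s)$. Taking $s=2$ and $w=1$ shows that $\cT$ and $\cT^*$ are bounded on $L_p(\pi)$ for $p>2$. By duality, the same holds for all $p\in(1,\infty)$. Now choose $s>1$ with $w\in A_{p/s}$, apply the lemma with the weights $\min\{w,k\}$, and let $k\to\infty$.
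\end{proof}

Let $\cM^-F(t)=\sup_{l>0}l^{-1}\int_{t-l}^t|F|$. If $[\omega_0]_{A_q^-}\le K$, then by \cite{Saw,MPT} there are $q_0\in(1,q)$ and $\theta\in(0,1]$ such that $\omega_0\in A^-_{q/q_0}$, the operator $\cM^-$ is bounded on $L_{q/q_0}(\omega_0)$, and
\begin{equation}\label{Ainf}
\omega_0(E)\le N\Big(\frac{|E|}{t_2-t_1}\Big)^\theta\omega_0((t_1,t_3))\quad\text{for }t_1<t_2<t_3,\ E\subset(t_2,t_3).
\end{equation}
The constants depend only on $q$ and $K$. The truncations $\min\{\omega_0,k\}$ belong to $A_q^-$ uniformly in $k$, and we choose the constants to work for them too. Put $r_1=2q/(q_0\theta)$.

\begin{lemma}\label{onesided}
Let $F,G\ge0$ be functions on $\bR$ with $F\in L_1\cap L_{q/q_0}$. Suppose that whenever $a<b\le a+l$, there are $F_1,F_2\ge0$ with $F\le F_1+F_2$ on $(a,b)$ and
\[
\int_a^bF_1\le N_0\int_{a-l}^bG,\qquad\Big(\frac1l\int_a^bF_2^{r_1}\Big)^{1/r_1}\le\frac{N_0}l\int_{a-l}^aF .
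\]
Then $\|F\|_{L_{q/q_0}(\omega_0)}\le N(q,K,N_0)\|G\|_{L_{q/q_0}(\omega_0)}$.
\end{lemma}
\begin{proof}
By truncation, we may assume that $\omega_0$ is bounded. Let $(a,a+l_0)$ be a component of the open set $O_s=\{\cM^-F>s\}$, so that $\cM^-F(a)\le s$. For $k\ge0$ and $B\ge2$, put
\[
l=2^{-k}l_0,\quad I_k=(a+l/2,a+l),\quad E_k=I_k\cap O_{Bs}\cap\{\cM^-G\le\ep s\}.
\]
If $b\in E_k$, then $\int_{a-l}^bG\le2l\ep s$, and $\cM^-(F1_{(a,b)})>(B-1)s$ on $E_k\cap(a,b)$. The weak type inequality gives $|E_k\cap(a,b)|\le N(\ep+B^{-r_1})l$. Letting $b\uparrow\sup E_k$ and using \eqref{Ainf}, we get
\[
\omega_0(E_k)\le N(\ep+B^{-r_1})^\theta\omega_0(I_k\cup I_{k+1}).
\]
Summing over $k$ and over the components gives \eqref{good}, with $\omega_0$, $r_1$, and $\cM^-G$ in place of $w$, $r$, and $G$. We conclude as in Lemma \ref{level}.
\end{proof}

\section{Equations with simple coefficients}\label{sec4}

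An operator $L$ on $\Omega$ satisfying \eqref{L} is called \emph{simple} if $a_{ij}$ and $b_j$ depend only on $(t,x_d)$ and satisfy \eqref{ell}, and $a_0=k_1(t)k_2(x_d)$ with $\nu^2\le k_1,k_2\le\nu^{-2}$.

For a general $L$, we say that $L+\lambda$ is \emph{regular on $[p_0,r]$ with constant $N_0$} if the following holds for all $s,s'\in[p_0,r]$. The operator $x_d(L+\lambda)$ maps $\cW_s\cap\cW_{s'}$ onto $L_s(\mu)\cap L_{s'}(\mu)$, and
\begin{equation}\label{reg}
\|U_\lambda[v]\|_s\le N_0\|x_d(L+\lambda)v\|_s\quad\text{for }v\in\cW_s .
\end{equation}
In this case, $v\in\cW_s$ and $x_d(L+\lambda)v\in L_{s'}(\mu)$ imply $v\in\cW_{s'}$.

\subsection{$L_p$ estimates}

\begin{theorem}\label{simple}
If $L$ is simple, $\lambda>0$, and $1<p_0\le r<\infty$, then $L+\lambda$ is regular on $[p_0,r]$ with a constant depending only on $d,\nu,p_0,r$.
\end{theorem}

The bi-Lipschitz change of time $t\mapsto\int_0^td\tau/k_1(\tau)$ reduces the theorem to the case $a_0=a_0(x_d)$, which we assume in this subsection.

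We first put $L$ in divergence form. For $j<d$, let
\[
B_j(t,\cdot)=\cH b_j(t,\cdot).
\]
These functions are bounded by Lemma \ref{hardy}, and $D_d(mB_j)=mb_j/x_d$. Define
\[
\hat a_{ij}=a_{ij},\quad\hat a_{dj}=B_j,\quad\hat a_{jd}=a_{jd}+a_{dj}-B_j\quad(i,j<d),\qquad\hat a_{dd}=1 .
\]
The matrix $\hat a$ is bounded, has the same symmetric part as $a$, and is independent of $x'$. A direct computation gives
\begin{equation}\label{div}
mLv=ma_0v_t-D_i(m\hat a_{ij}D_jv).
\end{equation}

Let $\cV=\{v:v,Dv\in L_2(\Omega,\sigma)\}$. As in Lemma \ref{interp}, $C_0^\infty(\overline\Omega)$ is dense in $\cV$. By \eqref{H3}, $\cV\subset L_2(\mu)$. So if $f\in L_2(\sigma)$ or $x_df\in L_2(\mu)$, the energy method gives a unique $v=Pf\in\cV$ such that
\begin{equation}\label{weak}
\int_\Omega\big(-a_0v\varphi_t+\hat a_{ij}D_jvD_i\varphi+\lambda v\varphi\big)\,d\sigma=\int_\Omega f\varphi\,d\sigma\quad\text{for all }\varphi\in C_0^\infty(\overline\Omega).
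\end{equation}
The map $P$ is continuous for both types of data. Since $m(0+)=0$, \eqref{div} shows that $v=P(L+\lambda)v$ for every $v\in C_0^\infty(\overline\Omega)$.

\begin{lemma}\label{tang}
Let $1<p<\infty$, let $g$ be bounded with bounded support, and let $v=P(g/x_d)$. Then
\[
\|x_dD_{x'}^2v\|_p+\lambda\|x_dv\|_p\le N\|g\|_p .
\]
If $\hat a_{ij}=\delta_{ij}$, then also $\|x_dv_t\|_p\le N\|g\|_p$. Here $N=N(d,\nu,p)$.
\end{lemma}
\begin{proof}
Let $\cT$ be $\lambda P$, or $D_{ij}P$ with $i,j<d$, or, if $\hat a_{ij}=\delta_{ij}$, $\partial_tP$. We apply Corollary \ref{cz} with $\pi=\sigma$.

The energy inequality for $v=Pf$ and for the tangential derivatives of its mollifications in $x'$ gives
\[
\lambda\|v\|_{L_2(\sigma)}+\|DD_{x'}v\|_{L_2(\sigma)}\le N\|f\|_{L_2(\sigma)}.
\]
If $\hat a_{ij}=\delta_{ij}$, take the Fourier transform in $t$, test with the conjugate of the transform of $v$, and take imaginary parts. This gives $\|v_t\|_{L_2(\sigma)}\le N\|f\|_{L_2(\sigma)}$. Thus $\cT$ is bounded on $L_2(\sigma)$.

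Suppose that $f=0$ on $5Q$. The derivative occurring in $\cT$ commutes with the equation. Hence, after mollification in the corresponding variables, $V=\cT f$ satisfies \eqref{weak} with zero right-hand side for test functions supported in $4Q$, up to $\{x_d=0\}$. Moser's iteration gives
\[
\sup_{3Q}|V|\le N\fint_{4Q}|V|\,d\sigma,
\]
with $N$ independent of $\lambda$. Indeed, the iteration uses only the energy inequalities for powers of $|V|$, the doubling property, and the Sobolev inequality \eqref{sob2}; see \cite[Section 5.2]{SC}. The energy inequalities hold because $\hat a$ is bounded and elliptic, $a_0$ is independent of $t$, and $\lambda\ge0$. We then remove the mollification. After a reflection in time, $\cT^*$ has the same form as $\cT$, with $\hat a$ transposed. So it has the same property.

Finally, $x_d^{p-1}\in A_p(\Omega,\sigma)$. To see this, let $Y=\sup_Qx_d$. Then $x_d^{p-1}\le Y^{p-1}$ on $Q$, and $\fint_Qx_d^{-1}d\sigma=\mu(Q)/\sigma(Q)\le N/Y$ by \eqref{m2}. Since $x_d^{p-1}d\sigma=x_d^pd\mu$, Corollary \ref{cz} proves the lemma when $g$ vanishes near the boundary. In general, approximate $g$ by $g1_{\{x_d>\ep\}}$ in $L_2(\mu)\cap L_p(\mu)$.
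\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
First consider $L_0=a_0(x_d)\partial_t-\Delta-\beta x_d^{-1}D_d$, for which $\hat a_{ij}=\delta_{ij}$. Let $g$ and $v$ be as in Lemma \ref{tang}, and put
\[
G=x_d(a_0v_t-\Delta_{x'}v+\lambda v)-g .
\]
Then $\|G\|_p\le N\|g\|_p$. The test functions in \eqref{weak} need not vanish on the boundary, so $mD_dv=\int_0^{x_d}G\,d\mu$. In other words, $D_dv=\cH G$ and $x_dD_d^2v=G-\beta\cH G$. Lemmas \ref{hardy} and \ref{interp} now give
\begin{equation}\label{L0}
\|U_\lambda[v]\|_p\le N\|g\|_p\quad\text{for all }p\in(1,\infty).
\end{equation}
By density of the data, $x_d(L_0+\lambda)$ maps $\cW_s\cap\cW_{s'}$ onto $L_s(\mu)\cap L_{s'}(\mu)$.

Now let $L$ be simple, $v\in C_0^\infty(\overline\Omega)$, and $g=x_d(L+\lambda)v$. By Lemma \ref{tang}, $\|x_dD_{x'}^2v\|_p\le N\|g\|_p$. We use \eqref{L0} with the datum $x_d(L_0+\lambda)v$, and then \eqref{I1}, to get
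\begin{align*}
\|U_\lambda[v]\|_p&\le N\big(\|g\|_p+\|x_dD_{x'}^2v\|_p+\|x_dD_dD_{x'}v\|_p+\|D_{x'}v\|_p\big)\\
&\le N(1+\ep^{-1})\|g\|_p+N\ep\|U_\lambda[v]\|_p .
\end{align*}
Choosing $\ep$ small and using density, we obtain \eqref{reg}. The method of continuity in $\cW_s\cap\cW_{s'}$, along the segment from $L_0$ to $L$, finishes the proof.
\end{proof}

\subsection{Local estimates}
The next lemma does not require $L$ to be simple.

\begin{lemma}\label{local}
Let $L+\lambda$ be regular on $[p_0,r]$ with constant $N_0$, and let $Q$ be a unit cube. Suppose that $U_1[v]\in L_{p_0}(5Q,\mu)$ and
\[
|x_d(L+\lambda)v|\le G+N_0E[v]\quad\text{in }5Q .
\]
If $s\in[p_0,r]$, $s\le s'\le\infty$, and $1/s-1/s'\le1/(2n)$, then
\[
(U_\lambda[v]^s)_{3Q}^{1/s}+(E[v]^{s'})_{3Q}^{1/s'}\le N(G^s)_{5Q}^{1/s}+N(E[v]^{p_0})_{5Q}^{1/p_0},
\]
where $N=N(d,\nu,p_0,s,s',N_0)$.
\end{lemma}
\begin{proof}
Choose exponents $p_0=s_0\le\dots\le s_k=s\le s_{k+1}=s'$ with $1/s_i-1/s_{i+1}\le1/(2n)$. Choose cutoffs $\eta_0,\dots,\eta_k$, smooth up to $\{x_d=0\}$ and vanishing outside $5Q$, with $\eta_i=1$ on the support of $\eta_{i+1}$ and $\eta_k=1$ on $3Q$. On the support of $\eta_i$,
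\[
|x_d(L+\lambda)(\eta_iv)|\le G+NE[v].
\]
If the right-hand side belongs to $L_{s_i}(\mu)$ there, then $\eta_iv\in\cW_{s_i}$ and \eqref{reg} applies. Then \eqref{sob1} bounds $E[v]$ in $L_{s_{i+1}}(\mu)$ on $\{\eta_i=1\}$. The lemma follows by induction.
\end{proof}

\begin{corollary}\label{RH}
Let $L$ be simple, $\lambda>0$, $1<p_0\le r<\infty$, and let $Q$ be any cube. If $U_\lambda[v]\in L_{p_0}(5Q,\mu)$ and $(L+\lambda)v=0$ in $5Q$, then
\[
(U_\lambda[v]^r)_{3Q}^{1/r}\le N(d,\nu,p_0,r)\,(U_\lambda[v]^{p_0})_{5Q}^{1/p_0}.
\]
\end{corollary}
\begin{proof}
By scaling, assume that $Q$ is a unit cube, and let $Y=\sup_Qx_d$. Take a smooth $\zeta\ge0$, supported in the concentric half of $Q$, with $\int\zeta\,dz=1$. Put
\[
\bar x=\int x\zeta\,dz,\qquad\bar v=\int v\zeta\,dz,\qquad\Pi(x)=\bar v+(x-\bar x)\cdot\int\zeta Dv\,dz .
\]
On the support of $\zeta$ we have $x_d\approx Y$, and the density of $\mu$ is comparable to $\mu(Q)$. Since also $\int\zeta Dv\,dz=-\int vD\zeta\,dz$, it follows that on $5Q$
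\[
|x_d(L+\lambda)(v-\Pi)|=|b\cdot D\Pi-\lambda x_d\Pi|\le NU_\lambda[\Pi]\le N(U_\lambda[v])_Q .
\]
By Theorem \ref{simple} and Lemma \ref{local}, it remains to show that
\[
(E[v-\Pi]^{p_0})_{5Q}\le N(U_0[v]^{p_0})_{5Q}.
\]
If $Y\ge4$, this is the usual parabolic Poincar\'e inequality for affine approximations. If $Y\le3$, then $E[v-\Pi]\le N(|v-\bar v|+|Dv|+|D\Pi|)$. On $5Q\cap\{x_d>1/8\}$, the norm of $v-\bar v$ is bounded by those of $v_t$ and $Dv$, by the usual Poincar\'e inequality. On the rest of $5Q$, apply \eqref{H1} to $\eta(x_d)(v-\bar v)$, where $\eta=1$ on $(0,1/8)$ and $\eta=0$ on $(1/4,\infty)$.
\end{proof}

\section{Equations with partially VMO coefficients}\label{sec5}

Up to and including Proposition \ref{all}, $L$ is an operator on $\Omega$ satisfying \eqref{ell}, \eqref{L}, and \eqref{osc} with $\rho_0=1$. For $w\in A_p(\Omega,\mu)$, let $\|\cdot\|_{p,w}$ be the norm of $L_p(w\,d\mu)$, and let $\cW_p(w)$ be the space of functions with $\|U_1[v]\|_{p,w}<\infty$.

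\begin{proposition}\label{large}
Let $K>1$ and $1<p_0\le p\le r<\infty$. There are $\delta>0$, $\Lambda\ge\nu^{-1}$, and $N$, depending only on $d,\nu,K,p_0,p,r$, such that \eqref{osc} implies the following. The operator $L+\Lambda$ is regular on $[p_0,r]$ with constant $N$. If $[w]_{A_p}\le K$, then $x_d(L+\Lambda)$ maps $\cW_p(w)$ onto $L_p(w\,d\mu)$, and
\begin{equation}\label{apr}
\|U_\Lambda[v]\|_{p,w}\le N\|x_d(L+\Lambda)v\|_{p,w}\quad\text{for }v\in\cW_p(w).
\end{equation}
\end{proposition}
\begin{proof}
Let $\lambda>0$, $v\in\cW_p(w)$, $g=x_d(L+\lambda)v$, and $U=U_\lambda[v]$. Choose $1<p_1<p_2<p$ with $w\in A_{p/p_2}$, and put $\kappa=1-p_1/p_2$. Suppose first that $v$ vanishes outside a time interval of length $\tau$. We verify the hypothesis of Lemma \ref{level}, with exponent $p/p_1$, for
\[
F=U^{p_1},\qquad G=N\cM(|g|^{p_1})+N(\delta^{\nu\kappa/2}+\tau^\kappa)\,\cM(U^{p_2})^{p_1/p_2}.
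\]

If $Q$ has side $\ell\ge1/(3\sqrt d)$, take $F_1=F$ and $F_2=0$. By H\"older's inequality, $(F)_{3Q}\le N\tau^\kappa(U^{p_2})_{3Q}^{p_1/p_2}$.

Otherwise, $5Q$ lies in a set $Q_\rho^+(z_0)$ with $\rho=3\sqrt d\,\ell<1$. So there is a simple operator $\bar L$ such that the sum $\phi$ of the absolute differences between the coefficients of $L$ and $\bar L$ satisfies $\fint_{5Q}\phi\,dz\le N\delta$. Since $\phi$ is bounded, splitting $5Q$ at the height $x_d=\sqrt\delta\,\ell$ and using \eqref{m2} gives $(\phi)_{5Q}\le N\delta^{\nu/2}$. Moreover, $|x_d(\bar L-L)v|\le\phi\,U$.

By Theorem \ref{simple}, there is $v_1\in\cW_{p_1}$ with $(\bar L+\lambda)v_1=1_{5Q}(\bar L+\lambda)v$, and
\[
(U_\lambda[v_1]^{p_1})_{5Q}\le N(|g|^{p_1})_{5Q}+N\delta^{\nu\kappa/2}(U^{p_2})_{5Q}^{p_1/p_2}.
\]
The function $v_2=v-v_1$ solves $(\bar L+\lambda)v_2=0$ in $5Q$. By Corollary \ref{RH}, the functions $F_i=2^{p_1}U_\lambda[v_i]^{p_1}$ have the required properties.

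Lemma \ref{level} and the weighted maximal theorem yield
\[
\|U\|_{p,w}^{p_1}\le N\|g\|_{p,w}^{p_1}+N(\delta^{\nu\kappa/2}+\tau^\kappa)\|U\|_{p,w}^{p_1}.
\]
Fix $\delta$ and $\tau$ so small that the last term can be absorbed. For general $v$, a partition of unity in $t$ at scale $\tau$ gives $\|U\|_{p,w}\le N\|g\|_{p,w}+N\tau^{-1}\|x_dv\|_{p,w}$. The last term is absorbed for large $\lambda=\Lambda$. This proves \eqref{apr}. We choose $\delta$ and $\Lambda$ so that it also holds with $w=1$ for all exponents in $[p_0,r]$.

For $\theta\in[0,1]$, consider the coefficients $a_0^\theta$, $\theta a_{ij}+(1-\theta)\delta_{ij}$, and $\theta b_j$ for $j<d$, with $b_d$ unchanged. They satisfy \eqref{osc} with $N\delta$ in place of $\delta$, since $(k_1k_2)^\theta$ is again a product. After decreasing $\delta$, Theorem \ref{simple} and the method of continuity show that $L+\Lambda$ is regular on $[p_0,r]$.

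Finally, let $g$ be bounded with bounded support, and let $v\in\cW_p$ be the corresponding solution. Applying \eqref{apr} to the weights $\min\{w,k\}$, whose $A_p$ constants are at most $NK$, shows that $v\in\cW_p(w)$. Surjectivity follows by density.
\end{proof}

Given $p$ and $K$, we now fix $p_0\in(1,p)$ so close to $1$ that $[w]_{A_p}\le K$ implies $[w]_{A_{p/p_0}}\le N$. Any smaller $p_0>1$ may be used as well. We put $r=\max\{p,2n/\nu\}$ and take $\delta,\Lambda$ from Proposition \ref{large}. Let $\lambda\in(0,1]$, and let $c_1$ be any measurable function with
\[
\lambda\nu\le c_1\le\Lambda .
\]
Constants may now depend on $\lambda$.

We call $v$ \emph{tempered} in $\Omega_T$ if the following holds for each $T'<T$. On each set $\Omega_{T'}\cap\{|z|<R\}$, the function $U_1[v]$ belongs to $L_{p_0}(\mu)$, and the $L_{p_0}(\mu)$ norm of $E[v]$ on this set grows at most polynomially in $R$. Functions in $\cW_p(w)$ are tempered, by H\"older's inequality and the doubling property of $w\,d\mu$.

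\begin{lemma}\label{max}
There are $\ep>0$ and $N$ with the following property. If $v$ is tempered in $\Omega_T$ and $g=x_d(L+c_1)v$ is bounded by a polynomial, then
\[
(1+x_{0d})|v(z_0)|\le N\sup_{z\in\Omega_T}e^{-\ep|z-z_0|/2}|g(z)|\quad\text{for }z_0\in\Omega_T .
\]
In particular, $g=0$ implies $v=0$.
\end{lemma}
\begin{proof}
Fix $T'\in(t_0,T)$. We have $|x_d(L+\Lambda)v|\le|g|+\Lambda E[v]$. Apply Lemma \ref{local} with $s=r$ and $s'=\infty$, after a dilation, to cubes of a fixed side that is small compared with $T-T'$. Together with Lemma \ref{sob}, this shows that in $\{t\le T'\}$ the function $v$ is locally in $W^{1,2}_r$ and is bounded by a polynomial, and that
\begin{equation}\label{grad}
|Dv|\le Cx_d^{-\nu/2}\quad\text{on bounded sets}.
\end{equation}

Let $\eta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\chi(s)=\eta(s)\int_0^s(\cH1)(\tau)\,d\tau,\qquad\Theta(s)=\int_s^\infty\frac{\eta(\tau)}{m(\tau)}\,d\tau .
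\]
Both $\chi$ and $\chi'$ are bounded. The function $\chi''+\beta\chi'/s$ equals $1/s$ on $(0,1)$ and is bounded elsewhere. Hence, for a sufficiently large constant $A$,
\[
\phi(z)=(1+|z-z_0|^2)^{1/2}-A\chi(x_d)
\]
satisfies $|D\phi|\le N$ and $L\phi\ge x_d^{-1}-N$. For $\Phi=e^{\ep\phi}$ with $\ep$ small, it follows that
\[
x_d(L+c_1)\Phi=x_d\big(\ep L\phi-\ep^2a_{ij}D_i\phi D_j\phi+c_1\big)\Phi\ge\ep(1+x_d)\Phi .
\]
Also, $\Theta\ge0$, and $L\Theta=\eta'/m$ is bounded and supported in $\{1\le x_d\le2\}$.

Take any $M>\sup|g|/(\ep(1+x_d)\Phi)$. For all small $\kappa>0$, the function $V=v-M\Phi-\kappa\Theta$ satisfies $(L+c_1)V\le0$. It is negative in $\{t\le T'\}$ outside a large bounded cylinder. Inside that cylinder, \eqref{grad} and the bound $1/m\ge\nu x_d^{-\nu}$ for $x_d<1$ give $D_dV>0$ for $x_d\le2s_0$, with some $s_0>0$.

On the part of the cylinder where $x_d>s_0$, the coefficients are bounded, and the maximum principle for $W^{1,2}_{d+1}$ functions applies \cite[Theorem 7.1]{Lieb}. So a positive maximum of $V$ there would be attained on $\{x_d=s_0\}$. This is impossible, since $D_dV>0$ on that face. Thus $V\le0$. Letting $\kappa\to0$ and repeating the argument for $-v$, we get $|v|\le M\Phi$. The lemma follows because $\Phi\approx e^{\ep|z-z_0|}$ and $1+x_{0d}\le(1+x_d)(1+|z-z_0|)$.
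\end{proof}

\begin{proposition}\label{all}
If $[w]_{A_p}\le K$, then $x_d(L+c_1)$ maps $\cW_p(w)$ onto $L_p(w\,d\mu)$, and $\|U_1[v]\|_{p,w}\le N\|x_d(L+c_1)v\|_{p,w}$ for $v\in\cW_p(w)$.
\end{proposition}
\begin{proof}
By the method of continuity between $\Lambda$ and $c_1$, it suffices to prove the estimate. Let $\cR$ be the inverse of $x_d(L+\Lambda)$, and put $\cK g=x_d(\Lambda-c_1)\cR g$. Both $\cK$ and $g\mapsto U_1[\cR g]$ are bounded on $L_p(w\,d\mu)$. Define
\[
\langle g\rangle_s=\Big(\sum_Qw(Q)\,(|g|^s)_Q^{p/s}\Big)^{1/p},
\]
where the sum is over all unit cubes. Since $w\in A_{p/p_0}$, we have $\langle g\rangle_{p_0}\le N\|g\|_{p,w}\le N\langle g\rangle_\infty$. Lemma \ref{local}, applied to $\cR g$, gives
\[
\langle\cK g\rangle_{s'}\le N\langle g\rangle_s+N\|g\|_{p,w}\quad\text{if }s\in[p_0,r]\text{ and }0\le1/s-1/s'\le1/(2n).
\]
In finitely many steps we pass from $p_0$ to $r$, and in one more step to $\infty$. So for some fixed $j$,
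\begin{equation}\label{smooth}
\langle\cK^jg\rangle_\infty\le N\|g\|_{p,w}.
\end{equation}

Now let $v\in\cW_p(w)$ and $g=x_d(L+c_1)v$. Since $x_d(L+c_1)\cR=I-\cK$, the function $\tilde v=v-\sum_{i=0}^{j-1}\cR\cK^ig$ satisfies $x_d(L+c_1)\tilde v=\cK^jg$. By doubling, unit cubes with centers $z_Q$ and $z_{Q'}$ satisfy
\[
w(Q)\le N(1+|z_Q-z_{Q'}|)^Nw(Q').
\]
In particular, \eqref{smooth} shows that $\cK^jg$ is bounded by a polynomial. Lemma \ref{max} gives
\[
\sup_Qx_d|\tilde v|\le N\sum_{Q'}e^{-\ep|z_Q-z_{Q'}|/2}\sup_{Q'}|\cK^jg| .
\]
Young's inequality for sums then yields $\langle x_d\tilde v\rangle_\infty\le N\langle\cK^jg\rangle_\infty$. Hence $\|x_dv\|_{p,w}\le N\|g\|_{p,w}$, and \eqref{apr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-v}]
After a parabolic dilation, we have $\rho_0\ge1$, and $\lambda$ is replaced by $\min\{1,\lambda\rho_0^2\}$. If $T<\infty$, extend $g$ by zero and the coefficients evenly across $t=T$. This at most doubles the bound in \eqref{osc}. Let $c_1=\lambda c$ and $X=L_p(\bR^d_+,\omega_1d\mu)$, and let $q_0,r_1$ be as in Lemma \ref{onesided}.

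We use Rubio de Francia's extrapolation theorem in the form of \cite[Theorem 2.5]{DK18}. For $s\in(1,\infty)$, there is $K_s=K_s(p,s)$ such that, if $\|F\|_{L_p(w_0)}\le N\|G\|_{L_p(w_0)}$ whenever $[w_0]_{A_p(\bR)}\le K_s$, then $\|F\|_{L_s(\bR)}\le4N\|G\|_{L_s(\bR)}$. We need this for $s\in\{q_0,q,q_0r_1\}$. The corresponding weights $w=w_0(t)\omega_1(x)$ have $A_p(\Omega,\mu)$ constants at most some $K'$. Fix $p_0\le q_0$ and $\delta$ as above, with $K'$ in place of $K$.

\emph{Step 1: uniqueness.} Let $H\in L_{q,p}$. Since $\omega_1\in A_{p/p_0}(\mu)$, the $L_{p_0}(\mu)$ norm of $H(t)$ on $\{|x|<R\}$ is at most $C(1+R)^C\|H(t)\|_X$. For $T'<T$, H\"older's inequality and the $A^-_{q/q_0}$ condition at the points $-R<T'<T'+1$ give
\[
\int_{-R}^{T'}\|H(t)\|_X^{q_0}\,dt\le C(1+R)^C\|H\|_{q,p}^{q_0}.
\]
So functions with $U_\lambda[v]\in L_{q,p}$ are tempered, and uniqueness follows from Lemma \ref{max}.

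\emph{Step 2: no weight in time.} Let $g$ be bounded with bounded support. Proposition \ref{all} gives a solution in $\cW_p(w_0\omega_1)$ for each $w_0$ as above. By Lemma \ref{max}, these solutions coincide. Extrapolation yields
\begin{equation}\label{LsX}
\|U_1[v]\|_{L_s(\bR;X)}\le N\|g\|_{L_s(\bR;X)},\qquad s\in\{q_0,q,q_0r_1\}.
\end{equation}
By density, each $g\in L_s(\bR;X)$ has a solution satisfying \eqref{LsX}.

\emph{Step 3: one-sided weights.} Again let $g$ be bounded with bounded support, and let $v$ be the solution from Step 2. We check the hypothesis of Lemma \ref{onesided} for $F(t)=\|U_1[v](t)\|_X^{q_0}$ and $G(t)=\|g(t)\|_X^{q_0}$. By \eqref{LsX}, $F\in L_1\cap L_{q/q_0}$. Given $a<b\le a+l$, put
\[
\bar v(x)=\frac1l\int_{a-l}^av\,dt,\qquad\kappa=\Big(\frac1l\int_{a-l}^aF\,dt\Big)^{1/q_0}.
\]
Then $\|U_1[\bar v]\|_X\le\kappa$, and $\|x_d(v(t)-\bar v)\|_X\le l\kappa$ for $t\in(a-l,a)$. Let $\eta(t)$ be $0$ for $t\le a-l$, $1$ for $t\ge a$, and linear in between. We have
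\[
x_d(L+c_1)\big(\eta(v-\bar v)\big)=\eta g+g_2,\qquad g_2=a_0\eta'x_d(v-\bar v)-\eta\,x_d(L+c_1)\bar v,
\]
and $\|g_2(t)\|_X\le N\kappa1_{\{t>a-l\}}$.

Let $v_1$ and $v_2$ be the solutions from Step 2 with the data $\eta g1_{\{t<b\}}$ and $g_21_{\{t<b\}}$, for $s=q_0$ and $s=q_0r_1$, respectively. By Lemma \ref{max} in $\Omega_b$, we have $v=v_1+v_2+\bar v$ for $a<t<b$. By \eqref{LsX}, the functions
\[
F_1=3^{q_0}\|U_1[v_1]\|_X^{q_0},\qquad F_2=3^{q_0}\big(\|U_1[v_2]\|_X^{q_0}+\kappa^{q_0}\big)
\]
are as required. Thus $\|U_1[v]\|_{q,p}\le N\|g\|_{q,p}$. General $g$ are handled by density, and we finally restrict the solution to $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-par}]
Dividing by $a_{dd}$, we may assume that $a_{dd}=1$. Let $\varrho,h,m$ be given by \eqref{hm}. By \eqref{alpha}, $(s/\tau)^{-1/\nu}\le\varrho(s)/\varrho(\tau)\le(s/\tau)^{1-\nu}$ for $\tau<s$. Integrating in $\tau$, we find
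\[
\vartheta(s):=\frac{sh'(s)}{h(s)}=\frac s{\varrho(s)h(s)}\in[\nu,1+\nu^{-1}].
\]
Hence $m\approx sh$, with $h$ increasing, and $sm'/m=\alpha+2\vartheta$. So \eqref{m} holds with a smaller $\nu$. For $u=hv$, the identity $h''+\alpha h'/s=0$ gives $\cL u=h(L+\lambda c)v$. Here $L$ has the coefficients $a_0,a_{ij}$ and the drift
\begin{equation}\label{newb}
b_j+\vartheta(x_d)(a_{dj}+a_{jd}),\qquad j=1,\dots,d .
\end{equation}
It satisfies \eqref{L}, and \eqref{osc} with $N\delta$ in place of $\delta$.

Let $v$ be given by Theorem \ref{thm-v} with $g=x_df/h=\vartheta\varrho f$. We have
\[
D_d^2u+\alpha x_d^{-1}D_du=h(D_d^2v+\beta x_d^{-1}D_dv),
\]
and the product rule gives $\varrho S_\lambda[u]\le NU_\lambda[v]$. For a.e.\ $(t,x')$, the integral $\int_0^1|D_dv|\,h\,dx_d$ is finite. Since $h$ is increasing and $h(0+)=0$, dominated convergence shows that $h(s)\int_s^1|D_dv|\,dx_d\to0$ as $s\to0$. This proves \eqref{bc}.

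For uniqueness, let $u\in\sW^{1,2}_{q,p}$ solve $\cL u=0$, and put $v=u/h$. The functions $E[v]$, $x_dv_t$, $D_{x'}v$, $x_dDD_{x'}v$, and $G=x_dD_d^2v+\beta D_dv$ belong to $L_{q,p}$. For a.e.\ $(t,x')$,
\[
mD_dv=C(t,x')+\int_0^{x_d}G\,d\mu .
\]
Because $1/m=-(1/h)'$, integration gives $u=hv\to-C(t,x')$ as $x_d\to0$. So $C=0$ by \eqref{bc}, and $D_dv=\cH G$. By Lemma \ref{hardy} and Step 1 above, $v$ is tempered. Lemma \ref{max} gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
Let $\kappa=\lambda\nu^2/2$. Consider \eqref{main} with $T=0$, $q=p$, $\omega_0=1$, $a_0=a_{dd}$, and with $c$ replaced by $c-\nu^2a_{dd}/2\ge\nu/2$. A function $u(x)$ solves the elliptic problem with datum $f$ exactly when $e^{\kappa t}u$ solves this problem with datum $e^{\kappa t}f$. By uniqueness, the parabolic solution $\tilde u$ satisfies $\tilde u(t+s,x)=e^{\kappa s}\tilde u(t,x)$ for $s<0$, so it has the form $e^{\kappa t}u(x)$. All assertions now follow from Theorem \ref{thm-par}.
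\end{proof}

\section{Sharpness of the results}\label{sec6}

In this section, $\alpha<1$ is constant, $\beta=2-\alpha$, $u=x_d^{1-\alpha}v$, $g=x_d^\alpha f$, and $L_0=\partial_t-\Delta-\beta x_d^{-1}D_d$.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The function $v$ is the energy solution \eqref{weak}. Therefore,
\[
v(t,x)=\int_0^\infty e^{-\lambda s}\int_{\bR^d_+}\Gamma_s(x,y)\,g(t-s,y)\,y_d^{\beta-1}dy\,ds,
\]
and the same formula without $t$ holds in the elliptic case. Here $\Gamma_s$ is the product of the Gaussian kernel in $x'$ and the Bessel heat kernel
\[
(2s)^{-1}(x_dy_d)^{(1-\beta)/2}e^{-(x_d^2+y_d^2)/(4s)}I_{(\beta-1)/2}\big(x_dy_d/(2s)\big).
\]
The asymptotics of the modified Bessel function give
\[
\Gamma_s(x,y)\approx s^{-d/2}(s+x_dy_d)^{-\beta/2}e^{-|x-y|^2/(4s)} .
\]

(i) Let $B=B_r(x_0)\cap\bR^d_+$, $Y=x_{0d}+r$, and $\lambda=r^{-2}$, and let $g\ge0$ be supported in $B$. Using only $s\in(r^2,2r^2)$ and the fact that $\mu(B)\approx r^dY^{\beta-1}$, we get $v\ge N^{-1}r^2Y^{-1}(g)_B$ on $B$. Also, $\lambda x_d+\sqrt\lambda\ge Y/(2r^2)$ on $B$. The hypothesis therefore implies
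\[
(g)_B^p\int_B\omega_1\,d\mu\le N\int_Bg^p\omega_1\,d\mu .
\]
Take $g=\min\{\omega_1^{-1/(p-1)},k\}1_B$, so that $g^p\omega_1\le g$, and let $k\to\infty$.

(ii) Given $t_1<t_2<t_3$, put $r^2=t_3-t_1$, $\lambda=r^{-2}$, and $B=B_r(3re_d)$. Let $g=g_0(t)1_B(x)$, where $g_0\ge0$ is supported in $(t_1,t_2)$. For $x\in B$ and $s\le r^2$, we have $\int_B\Gamma_s(x,y)y_d^{\beta-1}dy\ge1/(Nr)$. Hence $\lambda x_dv\ge N^{-1}r^{-2}\int g_0\,dt$ on $(t_2,t_3)\times B$, and so
\[
\Big(\frac1{t_3-t_1}\int g_0\,dt\Big)^q\int_{t_2}^{t_3}\omega_0\,dt\le N\int g_0^q\omega_0\,dt .
\]
Take $g_0=\min\{\omega_0^{-1/(q-1)},k\}1_{(t_1,t_2)}$ and let $k\to\infty$.
\end{proof}

We finish with the hypotheses on the coefficients and the range of $\gamma$. In the next statement, $a_0=c=\lambda=1$ and $\|\cdot\|$ is the norm of $L_p(x_d^\gamma)$.

\begin{proposition}\label{examples}
In each of the following cases, there are a sequence of operators $\cL_J$, satisfying \eqref{ell} with a common $\nu$, and functions $u_J\in x_d^{1-\alpha}C_0^\infty$ (smoothness being up to the boundary), such that $\|\cL_Ju_J\|$ is bounded.

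\textup{(i)} Let $d\ge2$ and $(\alpha-1)p-1<\gamma\le\alpha p-1$. One can have $\|\partial_tu_J\|\to\infty$ with $b_j=\alpha a_{dj}$, where the matrices $(a_{ij})$ are symmetric, uniformly equicontinuous, and as close to the identity as we wish.

\textup{(ii)} Let $\alpha p-1<\gamma\le(\alpha+1)p-1$. One can have $\|\partial_tu_J\|\to\infty$ with $a_{ij}=\delta_{ij}$ and $b=\alpha_J(t,x)e_d$. The functions $\alpha_J$ are uniformly equicontinuous, as close to $\alpha$ as we wish, and equal to $\alpha$ near the boundary.

\textup{(iii)} Let $d=2$, $p\ge2(3-\alpha)$, and $\gamma=\alpha p+1-\alpha$. In the elliptic case, one can have $\|x_2^{-1}D_1u_J\|\to\infty$ with $a_{ij}=\delta_{ij}$, $b_2=\alpha$, and $b_1$ uniformly bounded.

For $d\ge2$, \textup{(i)} and \textup{(ii)} also hold in the elliptic case, with $D_1^2u_J$ in place of $\partial_tu_J$.
\end{proposition}
\begin{proof}
Take nonzero functions $\psi\in C_0^\infty((1,2))$ and $\zeta\in C_0^\infty(\bR\times\bR^{d-1})$, and a small $\ep>0$. Set
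\[
\phi=\phi_J=\ep\,\zeta(t,x')\sum_{k=1}^Jk^{-1/p}\psi(4^kx_d)\sin(16^kt).
\]
On the layer $4^{-k}<x_d<2\cdot4^{-k}$,
\begin{equation}\label{layer}
|\phi|+x_d|D\phi|+x_d^2|D^2\phi|+x_d^2|\phi_t|\le N\ep k^{-1/p}.
\end{equation}
Since $\sum1/k=\infty$, the norm of $x_d^2\phi_t$ in $L_p(x_d^{\gamma'})$ tends to infinity with $J$ whenever $\gamma'\le-1$. Let $S=\operatorname{supp}\zeta\times(0,1)$. Let $v_0\in C_0^\infty(\overline\Omega)$ be independent of $x_d$ for $x_d<1$, and equal near $S$ to $x_1$ in case (i) and to $1$ in case (ii). Then $L_0v_0$ is bounded and vanishes on $S$.

(i) Put $v=v_0+x_d\phi$. Let $(a_{ij})$ be the identity matrix, except that $a_{1d}=a_{d1}=a$, where
\[
a=\frac{x_dL_0(x_d\phi)}{\beta D_1v+2x_dD_{1d}v}\ \text{ on }S,\qquad a=0\ \text{ elsewhere}.
\]
By \eqref{newb}, the operator acting on $v$ is $L_0-2aD_{1d}-\beta ax_d^{-1}D_1$, and it annihilates $v$ on $S$.

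(ii) Put $v=v_0+\phi$ and
\[
\alpha_J=\alpha+\frac{x_d^2L_0\phi}{(1-\alpha)(1+\phi)+x_dD_d\phi}.
\]
Then $u_t-\Delta u-\alpha_Jx_d^{-1}D_du=0$ on $S$.

In both cases, \eqref{layer} shows that the perturbation of the coefficients is $O(\ep k^{-1/p})$ on the $k$-th layer. It is smooth, and on that layer it does not depend on $J\ge k$. This gives the equicontinuity. Moreover, $\cL_Ju=x_d^{1-\alpha}(L_0v_0+v)$, which is bounded in $L_p(x_d^\gamma)$ because $\gamma>(\alpha-1)p-1$. On the other hand, $\|u_t\|\to\infty$: take $\gamma'=\gamma-\alpha p$ in (i) and $\gamma'=\gamma-(\alpha+1)p$ in (ii). For the elliptic versions, drop $t$ and replace $\sin(16^kt)$ by $\sin(4^kx_1)$.

(iii) Let $R=(|x|^2+J^{-2})^{1/2}$ and $v=\eta(x)x_1R^{-1/2}$, where $\eta$ is a cutoff equal to $1$ on $B_1$. In $B_1\cap\bR^2_+$ we have $D_1v\ge R^{-1/2}/2$ and $|x_2\Delta v+\beta D_2v|\le NR^{-1/2}$. Put $b_1=-(x_2\Delta v+\beta D_2v)/D_1v$ there, and $b_1=0$ elsewhere. Then $b_1$ and $g=x_2^\alpha\cL_Ju$ are uniformly bounded and have uniformly bounded supports. However,
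\[
\|x_2^{-1}D_1u\|^p=\int|D_1v|^px_2^{\beta-1}dx\to\infty,
\]
because $p/2\ge\beta+1$.
\end{proof}

\begin{remark}
For each $p>2$, Dong and Li \cite{DL} construct a measurable coefficient $a(t,x)$ in one space dimension, bounded above and away from zero, for which the $W^{1,2}_p$ estimate for $u_t-au_{xx}$ fails on smooth compactly supported functions. See \cite{K16} for earlier examples. Hence the term involving $\tilde a_0$ cannot be deleted from $a_\rho^\#$, even when $d=1$ and $\alpha=0$.
\end{remark}

\end{document}
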